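\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stability of robust heteroclinic cycles of higher depth\\ in pluridimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A heteroclinic cycle has depth two when some of its nodes are themselves cycles of equilibria.
Castro and Rucklidge determined the stability of four cycles of equilibria whose connections lie in subspaces of unequal dimension, and proposed depth two as a further problem.
We extend their criterion to cycles in $\R^n$ whose nodes are arbitrary attractors in coordinate hyperplanes.
Their number $\delta$ splits into two numbers $\delta_-\le\delta_+$.
At depth two both are explicit functions of the eigenvalues, and the criterion is exact: the cycle is robustly asymptotically stable if and only if $\delta_->1$, and robustly repelling if and only if $\delta_+<1$.
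In between, for almost all eigenvalues, infinitely many periodic orbits accumulate on it.
At depth three no eigenvalue criterion exists: we construct a robustly stable cycle and a robustly repelling cycle with the same eigenvalues.
\end{abstract}

\section{Introduction}

Invariant subspaces allow heteroclinic cycles to persist under perturbation, and the stability of a cycle of equilibria can often be read off from eigenvalues.
Criteria of this kind were obtained from return maps and transition matrices in \cite{FS,KM,P12,GC}, and from average Lyapunov functions by Hofbauer~\cite{H}.

Castro and Rucklidge~\cite{CR} introduced cycles \emph{in pluridimensions}, for which the subspaces carrying the connections have unequal dimensions.
They assume invariant coordinate hyperplanes, one-dimensional unstable manifolds and linearisable equilibria.
For four cycles in $\R^4$ they find a number $\delta$ such that the cycle is asymptotically stable if $\delta>1$ and unstable if $\delta<1$.
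They name cycles of depth two as a problem to which their ideas should be extended.
For cycles of equilibria in higher dimensions see also \cite{H,PY}; the new results here concern other nodes.

Depth was defined by Ashwin and Field~\cite{AF}, who proved that networks of depth two occur robustly.
Chawanya~\cite{Ch} had found a network in which a connection spirals onto a subcycle, and had explained how this produces an infinite sequence of attractors.
Cycles between chaotic sets are studied in~\cite{AR}.
Average Lyapunov functions give a sufficient condition for stability with any kind of node~\cite{H,GH}, but we shall see that at depth two it misses an open set of stable cycles.
We know of no earlier necessary and sufficient condition at this depth.

In this article we attach two numbers $\delta_-\le\delta_+$ to a cycle with arbitrary nodes.
The cycle is asymptotically stable if $\delta_->1$ and repelling if $\delta_+<1$ (Theorem~\ref{th:general}).
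For the cycles of~\cite{CR} both numbers equal~$\delta$, and no linearisation is needed.
Our main result, Theorem~\ref{th:two}, computes $\delta_\pm$ at depth two and proves the converse statements, in any dimension and with any number of subcycles.
One would like an eigenvalue criterion at every depth. Theorem~\ref{th:three} shows that there is none at depth three.

Three ideas are taken from earlier work.
Time averages near an attracting cycle accumulate on a polygon, as shown by Gaunersdorfer~\cite{G}.
The return map near a spiralling connection is self-similar, as observed by Chawanya~\cite{Ch}.
Extremal growth rates of non-negative matrices with independently chosen columns are ordinary spectral radii, as in Blondel and Nesterov~\cite{BN}.
We prove the versions that we use.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cycles} defines the cycles.
Section~\ref{sec:stability} treats arbitrary nodes and Section~\ref{sec:two} treats depth two.
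The examples are in Section~\ref{sec:examples}, and Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We consider
\begin{equation}\label{eq:ode}
\dot x_k=x_kf_k(x),\qquad x\in\R^n_+=[0,\infty)^n,\qquad f\in C^1 .
\end{equation}
Every smooth system with invariant coordinate hyperplanes has this form.
Neighbourhoods are relative to $\R^n_+$.
The \emph{support} of a set consists of the indices $k$ for which $x_k$ does not vanish identically on it.
At an equilibrium $\xi$ we have $f_k(\xi)=0$ for $k\in\supp\xi$.
The other numbers $f_k(\xi)$ are eigenvalues of the Jacobian matrix, called \emph{external}.
We write $\tilde f\to f$ for $C^1$ convergence on compact sets, and a tilde marks objects belonging to~$\tilde f$.

We use three standard facts.
\begin{itemize}
\item[(F1)] Let $\Lambda$ be compact, invariant and asymptotically stable, and let $Q$ be a compact neighbourhood of $\Lambda$ in its basin. Then $Q$ is attracted uniformly. For $\tilde f$ near $f$, the maximal invariant set in $Q$ is asymptotically stable and attracts $Q$. Trajectories from $Q$ stay in any prescribed neighbourhood of $\Lambda$ after a uniform time, if $\tilde f$ is near enough to $f$. See~\cite{Co}.

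\item[(F2)] A compact invariant set $X$ is asymptotically stable if it has a compact neighbourhood $V$ such that every backward trajectory contained in $V$ lies in $X$.

\item[(F3)] A hyperbolic equilibrium $\xi$ has a neighbourhood in which all trajectory segments satisfy $\int|x(t)-\tilde\xi|\,dt=O(1)$, uniformly for $\tilde f$ near $f$.
\end{itemize}
For (F2), suppose that trajectories starting ever closer to $X$ reach a fixed small distance from it.
A limit of their first points at that distance contradicts the hypothesis.
So $X$ is Lyapunov stable, and nearby $\omega$-limit sets lie in $V$, hence in $X$.
For (F3), take a quadratic form $q$ in $x-\tilde\xi$ with $\dot q\ge|x-\tilde\xi|^2$ near $\xi$.
The bounded function $\operatorname{sgn}(q)\sqrt{|q|}$ then increases at a rate at least a constant times $|x-\tilde\xi|$.

\section{Robust cycles of higher depth}\label{sec:cycles}

Let $\Lambda_1,\dots,\Lambda_m$, $m\ge2$, be disjoint non-empty compact invariant sets, indexed modulo $m$ and called \emph{nodes}.
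For each $j$ fix a set $S_j\supset\supp\Lambda_j$ and an \emph{expanding index} $e_j\notin S_j$.
Put $S_j^+=S_j\cup\{e_j\}$, and let $P_j$ be the face of $\R^n_+$ spanned by these coordinates.
Let $W_j$ be the set of points outside $\Lambda_j$ that tend to $\Lambda_j$ in backward time.

\begin{definition}\label{def:cycle}
The set $X=\bigcup_j(\Lambda_j\cup W_j)$ is a \emph{cycle} if, for every $j$,
\begin{itemize}
\item[(B1)] on $\Lambda_j$ we have $f_{e_j}>0$, and $f_k<0$ for all $k\notin S_j^+$;
\item[(B2)] $\Lambda_j$ is asymptotically stable within $\{x_{e_j}=0\}$;
\item[(B3)] $e_{j+1}\notin S_j^+$, and each trajectory in $W_j$ tends to $\Lambda_{j+1}$ and has $x_k>0$ for all $k\in S_{j+1}$.
\end{itemize}
\end{definition}

Assumptions (B1) and (B2) give each node a single expanding direction, and (B3) makes the connections of saddle-sink type.
The cycles whose stability is calculated in~\cite[Section~4]{CR} satisfy all three.
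We write $E=E(X)=\{e_1,\dots,e_m\}$; the $e_j$ need not be distinct.
We call $X$ \emph{repelling} if it has a neighbourhood that contains no forward trajectory with $x_k>0$ for all $k\in E$.

Choose disjoint compact neighbourhoods $U_j$ of the nodes on which the inequalities (B1) hold, with $U_j\cap\{x_{e_j}=0\}$ in the basin of $\Lambda_j$.
Let $A_j$ be the compact set of points whose backward trajectory stays in $U_j$.
By (B1), $A_j\subset P_j$ and $x_{e_j}\to0$ uniformly along these backward trajectories.
By (F1), $A_j\cap\{x_{e_j}=0\}=\Lambda_j$.
Hence $A_j\cap\{x_{e_j}\le2h\}$ shrinks to $\Lambda_j$ as $h\to0$, and $A_j\subset\Lambda_j\cup W_j$.
Fix $h$ so that this set is interior to $U_j$ for each $j$.
Every trajectory in $W_j$ then meets the compact set
\[
\Sigma_j=A_j\cap\{x_{e_j}=h\}
\]
exactly once. This has the following consequences.

\begin{itemize}
\item[(C1)] \emph{The set $X$ is compact.} Indeed, trajectories through $\Sigma_j$ tend uniformly to $\Lambda_j$ in backward time and, by (F1), to $\Lambda_{j+1}$ in forward time. For the same reason $\Sigma_j$ has a compact neighbourhood $H_j$ in $\{x_{e_j}=h\}\cap U_j$ with $X\cap H_j=\Sigma_j$. These are our cross sections.

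\item[(C2)] \emph{The set $W_j$ is non-empty, and $S_{j+1}\subset\supp x\cup\{e_j\}$ for every $x\in\Lambda_j$.} To see this, give $x$ a small positive coordinate $x_{e_j}$. Its trajectory leaves $U_j$ after a long time. A limit of the exit points lies in $A_j\setminus\Lambda_j$ and has support in $\supp x\cup\{e_j\}$. Now apply (B3).

\item[(C3)] \emph{The cycle is robust.} For $\tilde f$ near $f$, let $\tilde\Lambda_j$ be the maximal invariant set in $U_j$. It has support in $S_j$ and satisfies (B1) and (B2), by (F1). Limits of points of $\tilde A_j$ lie in $A_j$, so $\tilde\Sigma_j\subset P_j$ lies close to $\Sigma_j$, and (F1) gives (B3). The resulting cycle $\tilde X$ lies in any prescribed neighbourhood of $X$ if $\tilde f$ is near enough to $f$.
\end{itemize}
A property of $X$ holds \emph{robustly} if $\tilde X$ has it for all $\tilde f$ near $f$.

The next definition uses the number $\delta_-$ of Section~\ref{sec:matrices}.
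For a cycle of equilibria this is the spectral radius of the product of the transition matrices.

\begin{definition}
A hyperbolic equilibrium has depth zero.
A cycle has \emph{depth} $d\ge1$ if $S_j=\supp\Lambda_j$ for all $j$, each node is a hyperbolic equilibrium or a \emph{subcycle}, and the largest depth of a node is $d-1$.
Here a subcycle is a cycle of the system restricted to $\{x_{e_j}=0\}$ that has finite depth and $\delta_->1$.
\end{definition}

At depth two, (B3) says that connections arriving at a subcycle spiral onto it, instead of ending at one of its equilibria.
This forces a change of dimension.

\begin{theorem}\label{th:pluri}
If $\Lambda_j$ is a subcycle then $\dim P_{j+1}<\dim P_j$.
Hence every cycle of depth at least two is in pluridimensions, and one of its nodes is an equilibrium.
\end{theorem}

\begin{proof}
The set $E(\Lambda_j)\subset S_j$ has at least two elements, and each of these coordinates vanishes somewhere on $\Lambda_j$.
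By (C2), $|S_{j+1}|\le|S_j|-2+1$.
This cannot hold for all $j$.
\end{proof}

\section{Stability of cycles with arbitrary nodes}\label{sec:stability}

\subsection{Passages between cross sections}

The crossings of the sections cut a trajectory segment into \emph{pieces}.
A piece running from $H_{j-1}$ to $H_j$ is a \emph{passage} through $\Lambda_j$.

\begin{lemma}\label{lem:order}
For each small $\eta>0$ there are a time $t_\eta$ and a neighbourhood $V$ of $X$ such that, for $\tilde f$ near $f$, every trajectory segment in $V$ has these properties.
\begin{itemize}
\item[(a)] The sections are crossed in cyclic order, and $H_j$ is crossed within $\eta$ of $\Sigma_j$.
\item[(b)] Apart from a time $t_\eta$ at each end, each piece is within $\eta$ of a single node. The node is $\Lambda_j$ if the piece begins on $H_{j-1}$ or ends on $H_j$.
\end{itemize}
This remains true if $X$ is a cycle in a face of a larger system, and $V$ and the sections are taken in the larger space.
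\end{lemma}

\begin{proof}
The location of the crossings follows from $X\cap H_j=\Sigma_j$.
Choose $t_\eta$ so that trajectories through $\Sigma_j$ are within $\eta/2$ of $\Lambda_j$ for $t\le1-t_\eta$, and of $\Lambda_{j+1}$ for $t\ge t_\eta-1$.
They cross $H_j$ transversally, in its interior.
By continuous dependence, if $V$ is small, a point of $V$ at distance at least $\eta$ from all nodes reaches a section in time less than $t_\eta$, forwards or backwards.
This gives the first part of (b).
A trajectory through $V\cap H_j$ follows one through $\Sigma_j$ for $|t|\le3t_\eta$, and makes no other crossing in that time.
This identifies the nodes and gives the cyclic order.
The argument is unchanged in a larger space.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $V$ be a small compact neighbourhood of $X$.
Every $x\in H_{j-1}$ with $x_{e_j}>0$ that is close enough to $\Sigma_{j-1}$ begins a passage of~\eqref{eq:ode} contained in $V$.
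Its duration $T$ and its end point are continuous in $x$.
If $x\to\Sigma_{j-1}$ then $T\to\infty$, and whenever $T\to\infty$ the end point tends to $\Sigma_j$.
\end{lemma}

\begin{proof}
Take pieces in $V$ that begin on $H_{j-1}$ and whose durations tend to infinity.
By Lemma~\ref{lem:order}, a limit of their end points has a backward trajectory that eventually stays in $U_j$, so it belongs to $X$.
This proves the last claim.
It also shows that trajectories starting close enough to $\Sigma_{j-1}$ cannot reach $\partial V$ before their next crossing, since the time needed to reach either $\partial V$ or a section tends to infinity as $x\to\Sigma_{j-1}$.
They cannot stay in $U_j$ for ever, because $x_{e_j}$ grows exponentially there.
Continuity follows from transversality.
\end{proof}

\subsection{Transition matrices}\label{sec:matrices}

The \emph{average} of a passage is $T^{-1}\int_0^T\tilde f(x(t))\,dt$.
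Let $R_j$ be the set of limits of averages of passages through $\Lambda_j$, where $\tilde f\to f$ and the passages lie in neighbourhoods shrinking to $X$.
This set is compact and non-empty.
It does not depend on the sections, since moving them alters a passage by a bounded time.
Every $v\in R_j$ satisfies
\begin{equation}\label{eq:signs}
v_{e_j}>0,\qquad v_k<0\quad(k\notin S_j^+),\qquad v_k\le0\quad(k\in S_j).
\end{equation}
The first two inequalities follow from (B1) and Lemma~\ref{lem:order}.
For the third, the $k$th component of the average is $T^{-1}\log(x_k(T)/x_k(0))$, and $x_k(0)$ is bounded away from zero by (B3).

For $v_{e_j}>0$, define the transition matrix $M_j(v)$ on $\R^E$ by
\[
M_j(v)L=L-\frac{L_{e_j}}{v_{e_j}}\,v .
\]
In such formulae $v$ is restricted to the coordinates in $E$.
Row $e_j$ of the matrix is zero, and under~\eqref{eq:signs} the matrix is non-negative.
For $\mathbf v=(v_1,\dots,v_m)$, let $\delta(\mathbf v)$ be the spectral radius of $M(\mathbf v)=M_m(v_m)\cdots M_1(v_1)$. Put
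\[
\delta_-=\min_{R_1\times\dots\times R_m}\delta(\mathbf v),\qquad
\delta_+=\max_{R_1\times\dots\times R_m}\delta(\mathbf v).
\]

\begin{lemma}\label{lem:perron}
Let the $R_j$ be any non-empty compact sets satisfying~\eqref{eq:signs}.
\begin{itemize}
\item[(a)] There are positive row vectors $p_0,\dots,p_m$ with $p_0=\delta_-p_m$ and $p_jM_j(v)\ge p_{j-1}$ for all $v\in R_j$. The same holds for $\delta_+$ with the inequality reversed.
\item[(b)] Replacing the $R_j$ by their convex hulls does not change $\delta_\pm$.
\item[(c)] The number $\delta(\mathbf v)>0$ is a simple eigenvalue of $M(\mathbf v)$, and the others have smaller modulus. It has an eigenvector $w_0\ge0$. Putting $w_j=M_j(v_j)w_{j-1}$, we have $w_j=w_{j-1}-\tau_jv_j$ with all $\tau_j>0$.
\item[(d)] Multiplying all the components $(v_j)_{e_j}$ by $\mu>1$ divides $\delta(\mathbf v)$ by at least $\mu$.
\end{itemize}
\end{lemma}

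\begin{proof}
For $p\ge0$, the vector $pM_j(v)$ is obtained from $p$ by resetting entry $e_j$ to
\begin{equation}\label{eq:reset}
\sum_{k\in E\setminus\{e_j\}}p_k|v_k|/v_{e_j}.
\end{equation}
Let $\Phi_j(p)$ be the result when \eqref{eq:reset} is minimised over $R_j$, and let $\Phi=\Phi_1\circ\dots\circ\Phi_m$.
These maps are continuous and homogeneous.
Since $e_{j+1}\notin S_j^+$, there is $\beta>0$ with
\begin{equation}\label{eq:chain}
\Phi_j(p)_{e_j}\ge\beta\,p_{e_{j+1}}.
\end{equation}
For $\epsilon>0$, Brouwer's theorem gives $p>0$ in the unit simplex with $\Phi(p)+\epsilon(1,\dots,1)=\lambda p$.
By \eqref{eq:chain}, $\lambda\ge\beta^m$.
Letting $\epsilon\to0$ along a subsequence gives $\Phi(p)=\lambda p$ with $p\ne0$ and $\lambda>0$.

Put $p_m=p$ and $p_{j-1}=\Phi_j(p_j)$ for all $j\le m$, so that $p_{j-m}=\lambda p_j$.
Every entry is reset once or more in each turn, so some reset gives a positive value.
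By \eqref{eq:chain} all subsequent resets do, and therefore all $p_j$ are positive.
Now $pM(\mathbf v)\ge\lambda p$ for all $\mathbf v$, with equality for the minimisers.
Hence $\lambda=\delta_-$.
Using maxima gives the statement for $\delta_+$, proving (a).
After multiplication by $v_{e_j}$ the inequalities in (a) are linear in $v$, which proves (b).

For (c) and (d) take $R_j=\{v_j\}$.
Then $M(\mathbf v)$ has a positive left eigenvector $p$, and its row $e_1$ is positive by \eqref{eq:chain}.
So $M(\mathbf v)/\delta(\mathbf v)$ is diagonally conjugate to a column-stochastic matrix with a positive row.
Such a matrix strictly contracts the $\ell^1$ norm on vectors of sum zero.
This gives the spectral claim, and $(w_0)_{e_1}>0$, so $\tau_1>0$.
The inequality $(w_j)_{e_{j+1}}\ge\tau_j|(v_j)_{e_{j+1}}|$ then gives $\tau_{j+1}>0$.
Finally, the change in (d) divides each reset value by at least $\mu$, so the new product $M'$ satisfies $pM'\le\delta(\mathbf v)p/\mu$.
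\end{proof}

\subsection{Composing the matrices around the cycle}

\begin{theorem}\label{th:general}
Let $X$ be a cycle with arbitrary nodes.
\begin{itemize}
\item[(a)] If $\delta_->1$, then $X$ is robustly asymptotically stable. Moreover, $\tilde X$ is the maximal invariant set in a neighbourhood of $X$ that does not depend on $\tilde f$.
\item[(b)] If $\delta_+<1$, then $X$ is robustly repelling.
\end{itemize}
\end{theorem}

\begin{proof}
Rescale the coordinates so that $X\subset[0,1)^n$.
Then $L=(-\log x_k)_{k\in E}$ is positive and bounded away from zero near $X$.
Consider passages in a neighbourhood $V$, and let $o(\cdot)$ refer to $V$ shrinking to $X$ and $\tilde f\to f$.
A passage through $\Lambda_j$ changes $L$ into $L'=L-T(v+o(1))$ for some $v\in R_j$.
Since $L'_{e_j}=-\log h$ and $L_{e_j}\to\infty$,
\begin{equation}\label{eq:passage}
T=(1+o(1))L_{e_j}/v_{e_j},\qquad L'=M_j(v)L+o(L_{e_j}).
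\end{equation}
Lemma~\ref{lem:perron}(a) gives $p_jL'\ge(1+o(1))p_{j-1}L$.
A full turn therefore multiplies $p_mL$ by at least $\delta_-+o(1)$.

If $\delta_->1$, fix $V$ and a neighbourhood of $f$ so that this factor exceeds a constant greater than one.
A backward trajectory in $V$ can then make only finitely many crossings.
By Lemma~\ref{lem:order} it eventually stays in some $U_j$, so it lies in $\tilde X$.
Now (a) follows from (F2).

If $\delta_+<1$, the reversed inequalities show that a forward trajectory in $V$ makes only finitely many crossings.
It eventually stays in some $U_j$, which forces $x_{e_j}=0$.
\end{proof}

Every element of $R_j$ is the integral of $f$ against an invariant probability measure on $\Lambda_j$.
So $\delta_-=\delta_+$ if the nodes are equilibria, periodic orbits or quasiperiodic tori.
For equilibria, deleting from $M_j$ the rows in $S_j^+$ and the columns in $S_{j-1}^+$ gives the rectangular matrices of~\cite{CR}, and does not change the non-zero eigenvalues of the product.
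Thus Theorem~\ref{th:general} contains their criterion.

\section{Stability of cycles of depth two}\label{sec:two}

\subsection{The local map near a subcycle}

Let $Y$ be a subcycle of depth one, with equilibria $\xi_i$ and expanding indices $k_i$, where $i$ is taken modulo $r$.
Let $M_i^Y$ be its transition matrices on $\R^{E(Y)}$, let $M^Y$ be their product, and let $\rho>1$ be its spectral radius.
Extend the $w_i$ and $\tau_i$ of Lemma~\ref{lem:perron}(c) to all $i\in\mathbb Z$ by $w_{i+r}=\rho w_i$ and $\tau_{i+r}=\rho\tau_i$.
Put $s_i=\sum_{l\le i}\tau_l$.

Let $\Gamma:[0,\infty)\to\R^n$ be the continuous function with $\Gamma(0)=0$ and slope $f(\xi_i)$ on $[s_{i-1},s_i]$.
Then $\Gamma(\rho t)=\rho\Gamma(t)$, and $\Gamma(s_i)$ restricts to $-w_i$ on $E(Y)$.
The curve $\Gamma(t)/t$ runs round the closed polygon with \emph{vertices}
\begin{equation}\label{eq:vertices}
\frac{\Gamma(s_i)}{s_i}=\frac{\tau_{i-r+1}f(\xi_{i-r+1})+\dots+\tau_if(\xi_i)}{\tau_{i-r+1}+\dots+\tau_i},\qquad i=1,\dots,r .
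\end{equation}
They depend only on the external eigenvalues.
For perturbed systems we choose $\tilde w_0\to w_0$.
An equilibrium node $\xi$ is given the single vertex $f(\xi)$ and the function $\Gamma(t)=tf(\xi)$.

\begin{lemma}\label{lem:spiral}
There is a neighbourhood $V_Y$ of $Y$ in $\R^n_+$ with the following property.
Let the trajectory of $y$ tend to $Y$, with $y_k>0$ for $k\in E(Y)$.
Then there is $\kappa=\kappa(y)>0$ such that
\begin{equation}\label{eq:spiral}
\int_0^T\tilde f(x(t))\,dt=\kappa\,\tilde\Gamma(T/\kappa)+o(T)
\end{equation}
whenever $\tilde f\to f$, $x(0)\to y$, $T\to\infty$, and $x(t)\in V_Y$ for $t_*\le t\le T-t_*$ with $t_*$ fixed.

Suppose also that $\tilde f=f$ and $T/(\kappa\rho^N)\to\theta\in(s_{i-1},s_i)$ for some integers $N$.
Then every limit point of $x(T)$ lies in $W^u(\xi_i)\cap\{x_{k_i}=0\}$.
\end{lemma}

\begin{proof}
The $\xi_i$ are hyperbolic in $\R^n$ by (B1).
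Take $V_Y$ from Lemma~\ref{lem:order} applied to $Y$, with $\eta$ small enough for (F3).
On every piece that begins on the section before $\xi_i$ we then have, uniformly,
\begin{equation}\label{eq:L1}
\int|x(t)-\tilde\xi_i|\,dt=O(1).
\end{equation}
We may replace $T$ by $T-t_*$.

The trajectory of $y$ cannot converge to $\xi_i$, because $y_{k_i}>0$.
So it crosses the sections of $Y$ infinitely often.
Give the number $0$ to a crossing of the section after $\xi_0$, late enough that the trajectory remains interior to $V_Y$.
Number the crossings of nearby trajectories accordingly.
Let $t_i$ be their times and put $L^i=(-\log x_k(t_i))_{k\in E(Y)}$.
Since $L^i_{k_i}$ is constant, \eqref{eq:L1} gives
\begin{equation}\label{eq:rec}
t_i-t_{i-1}=L^{i-1}_{k_i}/\tilde f_{k_i}(\tilde\xi_i)+O(1),\qquad L^i=\tilde M^Y_iL^{i-1}+O(1).
\end{equation}
The first expression is also an upper bound for the duration of an unfinished piece, since $x_{k_i}$ is bounded.

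Let $p>0$ be the left eigenvector of $M^Y$ with $pw_0=1$.
Along the trajectory of $y$ we have $pL^{r(N+1)}=\rho\,pL^{rN}+O(1)$, so $pL^{rN}=\kappa\rho^N+O(1)$ for some $\kappa$.
This trajectory tends to $Y$, so $pL^{rN}\to\infty$ and $\kappa>0$.
For the nearby trajectories and a fixed $N_0$, summing the errors in \eqref{eq:rec} gives
\[
\tilde\rho^{-N}L^{rN}=(\tilde M^Y/\tilde\rho)^{N-N_0}\,\tilde\rho^{-N_0}L^{rN_0}+O(\tilde\rho^{-N_0}).
\]
Let $N\to\infty$, $\tilde f\to f$ and $x(0)\to y$ together.
By Lemma~\ref{lem:perron}(c) the matrix power tends to $w_0p$, so the first term tends to $\kappa w_0+O(\rho^{-N_0})$.
Since $N_0$ is arbitrary, $\tilde\rho^{-N}L^{rN}\to\kappa w_0$.
By \eqref{eq:rec}, $(t_i-t_{i-1})/\tilde\tau_i\to\kappa$ in the same joint limit.

Let $t_I$ be the last crossing time up to $T$.
Then $I\to\infty$, each fixed $t_i$ stays bounded, and the $\tilde\tau_i$ grow geometrically.
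Summing over the pieces gives
\begin{gather*}
t_I=\kappa\tilde s_I+o(\tilde s_I),\qquad 0\le T-t_I\le\kappa\tilde\tau_{I+1}+o(\tilde s_I),\\
\int_0^T\tilde f\,dt=\kappa\tilde\Gamma(\tilde s_I)+(T-t_I)\tilde f(\tilde\xi_{I+1})+o(\tilde s_I).
\end{gather*}
As $\tilde\Gamma$ is uniformly Lipschitz, this proves \eqref{eq:spiral}.

Under the additional hypothesis these estimates force $I+1=i+rN$ and $T-t_I\to\infty$.
By \eqref{eq:L1}, a limit point of $x(T)$ tends to $\xi_i$ in backward time.
Also $\Gamma_{k_i}(\theta)=-(s_i-\theta)f_{k_i}(\xi_i)<0$, so $x_{k_i}(T)\to0$ by \eqref{eq:spiral}.
\end{proof}

\subsection{The criterion}

Let $X$ have depth at most two, and write $\Gamma_j$ and $\rho_j$ for the objects attached to $\Lambda_j$.
We call $X$ \emph{non-degenerate} if its external eigenvalues satisfy:
\begin{itemize}
\item[(N1)] $\delta(\mathbf v)\ne1$ for each choice of one vertex $v_j$ from every node;
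\item[(N2)] $1$ is not an eigenvalue of $M(f(\zeta_1),\dots,f(\zeta_m))$ for any choice of equilibria $\zeta_j\in\Lambda_j$;
\item[(N3)] the numbers $1/\log\rho_j$, taken over the subcycles, are linearly independent over $\mathbb Q$.
\end{itemize}

\begin{theorem}\label{th:two}
Let $X$ be a cycle of depth at most two.
\begin{itemize}
\item[(a)] The numbers $\delta_-$ and $\delta_+$ are the least and greatest of the finitely many values $\delta(\mathbf v)$ obtained by choosing one vertex from every node.
\item[(b)] The cycle is non-degenerate for Lebesgue almost all external eigenvalues. In that case exactly one of the following holds:
\begin{itemize}
\item[(i)] $\delta_->1$, and $X$ is asymptotically stable;
\item[(ii)] $\delta_+<1$, and $X$ is repelling;
\item[(iii)] $\delta_-<1<\delta_+$, and every neighbourhood of $X$ contains infinitely many periodic orbits with $x_k>0$ for all $k\in E$. Then $X$ is neither asymptotically stable nor repelling.
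\end{itemize}
\item[(c)] Whether degenerate or not, $X$ is robustly asymptotically stable if and only if $\delta_->1$, and robustly repelling if and only if $\delta_+<1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Let $\Lambda_j$ be a subcycle.
In a sequence of passages defining a point of $R_j$, we may assume that the initial points converge to some $y\in\Sigma_{j-1}$.
By (B3) and Lemma~\ref{lem:order}, Lemma~\ref{lem:spiral} applies, so $R_j$ is contained in the polygon.
Conversely, give $y$ a small positive coordinate $x_{e_j}$.
By Lemma~\ref{lem:exist} the duration takes all large values, so every point of the polygon lies in $R_j$.
Now apply Lemma~\ref{lem:perron}(b).
\end{proof}

\begin{proof}[Proof of (b)]
Multiply all the eigenvalues $f_{e_j}(\zeta)$, with $\zeta\in\Lambda_j$ and $1\le j\le m$, by $\mu$.
This leaves the times $\tau_i$ in the subcycles unchanged.
By Lemma~\ref{lem:perron}(d), (N1) fails for only finitely many $\mu$.
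So does (N2), because $\det(\mathrm{Id}-M)$ is a polynomial in $1/\mu$ with constant term $1$.
A rational relation in (N3) that involves $\rho_j$ holds for at most one scaling of the expanding eigenvalues inside $\Lambda_j$, again by Lemma~\ref{lem:perron}(d).
By Fubini's theorem the degenerate eigenvalues form a null set.

By (N1), $\delta_\pm\ne1$, and Theorem~\ref{th:general} gives (i) and (ii).
Suppose that $\delta_-<1<\delta_+$.
By Theorem~\ref{th:pluri} we may number the nodes so that $\Lambda_m=\Lambda_0$ is an equilibrium.

\medskip\noindent\emph{Step 1: balanced averages.}
By (N1) there are two choices of vertices, differing by one edge of one polygon, with $\delta<1$ at one and $\delta>1$ at the other.
Write $v_j=\Gamma_j(\theta_j)/\theta_j$.
The two choices are corners of a box in which the parameter $\theta_j$ of each subcycle ranges over one interval $[s_{i-1},s_i]$.
By continuity, $\delta(\mathbf v)=1$ at some interior point of this box. Fix that point.

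Let $\zeta_j=\xi_i$ be the equilibrium belonging to the interval that contains $\theta_j$.
Within $\{x_{k_i}=0\}$ it has exactly one unstable eigenvalue, $f_{e_j}(\zeta_j)$, so its unstable manifold there meets $\Sigma_j$ in a single point $y_j$.
For an equilibrium node put $\Lambda_j=\{\zeta_j\}$, $\Sigma_j=\{y_j\}$ and $\theta_j=1$.
Lemma~\ref{lem:perron}(c) gives vectors $z_j\ge0$ and times $T_j>0$ with
\[
z_j=z_{j-1}-T_jv_j,\qquad z_m=z_0,\qquad (z_j)_{e_j}=0 .
\]

\medskip\noindent\emph{Step 2: choosing the scale.}
Put $\kappa_j=\kappa(y_{j-1})$ for subcycles and $\kappa_j=1$ otherwise.
By (N3) and Kronecker's theorem there is a sequence $\lambda\to\infty$, with integers $N_j=N_j(\lambda)$, such that $\lambda T_j/(\kappa_j\rho_j^{N_j})\to\theta_j$ for all subcycles at once.
Along this sequence, self-similarity gives
\[
\lambda^{-1}\kappa_j\Gamma_j(\lambda t/\kappa_j)\longrightarrow G_j(t):=(T_j/\theta_j)\,\Gamma_j(\theta_jt/T_j)
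\]
locally uniformly in $t$.
Component $e_j$ of $G_j$ is strictly increasing, and for $t$ near $T_j$ we have $G_j(t)=T_jv_j+(t-T_j)f(\zeta_j)$.

\medskip\noindent\emph{Step 3: the limit of a passage.}
Let $x\in H_{j-1}$ satisfy $x\to y_{j-1}$ and $L(x)/\lambda\to z$, where $z$ is close to $z_{j-1}$.
Let $T$ be the duration of its passage and $x'$ the end point.
By \eqref{eq:passage}, $T/\lambda$ is bounded and bounded away from zero.
By Lemma~\ref{lem:spiral}, or Lemma~\ref{lem:order} for an equilibrium, any limit $t$ of $T/\lambda$ satisfies $G_j(t)_{e_j}=z_{e_j}$.
Hence $t=T_j+(z-z_{j-1})_{e_j}/f_{e_j}(\zeta_j)$, and
\begin{equation}\label{eq:affine}
L(x')/\lambda\to z-G_j(t)=z_j+M_j(f(\zeta_j))(z-z_{j-1}),\qquad x'\to y_j .
\end{equation}
The last limit follows from Lemma~\ref{lem:exist} and the second part of Lemma~\ref{lem:spiral}, because $\theta_jt/T_j$ lies in the same open interval as $\theta_j$.
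Thus \eqref{eq:affine} can be composed around the cycle.

\medskip\noindent\emph{Step 4: a fixed point.}
Let $D=M(f(\zeta_1),\dots,f(\zeta_m))$, and let $\mathcal Z\subset\R^E$ be the subspace on which the coordinates in $S_0^+$ vanish.
Both $D$ and $M(\mathbf v)$ have range in $\mathcal Z$.
Indeed, given $k\in E\cap S_0^+$, let $i\le m$ be largest with $e_i=k$.
Matrix number $i$ sets coordinate $k$ to zero.
For $i<l\le m$ we have $k\in S_l$, and $x_k>0$ on $\Lambda_l$, by (C2) if $l<m$ and because $\Lambda_m$ is an equilibrium if $l=m$.
So $f_k$ vanishes at all equilibria of $\Lambda_l$, and the later matrices leave this coordinate unchanged.
In particular $z_0\in\mathcal Z$, and its coordinates outside $S_0^+$ are positive by \eqref{eq:signs}.

Describe $x\in H_0$ by $(z,u)$, where $z\in\mathcal Z$ is given by $x_k=\exp(-\lambda z_k)$ for $k\in E\setminus S_0^+$, and $u\ge0$ lists the remaining free coordinates.
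Let $u_0$ be the value of $u$ at $y_0$.
Fix $\epsilon>0$ small and consider the compact convex set
\[
|z-z_0|\le\epsilon,\qquad |u-u_0|\le\eta,\qquad u\ge0 .
\]
By Lemma~\ref{lem:exist}, the return map $(z,u)\mapsto(z',u')$ is defined and continuous on it for $\eta$ small and $\lambda$ large.
Step~3, applied to convergent subsequences, shows that $z'-z_0-D(z-z_0)\to0$ uniformly as $\eta\to0$ and $\lambda\to\infty$.

Using (N2), fix $\eta$ so that for all large $\lambda$ this error is at most $\epsilon/\|(\mathrm{Id}-D)^{-1}\|$, and the last passage takes time at least $\lambda T_m/2$.
With this $\eta$ fixed, Lemma~\ref{lem:exist} gives $u'\to u_0$ uniformly as $\lambda\to\infty$.
So for large $\lambda$ the map
\[
(z,u)\mapsto\Bigl(z_0+(\mathrm{Id}-D)^{-1}\bigl(z'-z_0-D(z-z_0)\bigr),\ u'\Bigr)
\]
sends the convex set into itself.
By Brouwer's theorem it has a fixed point, at which $(z',u')=(z,u)$.

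This gives a periodic orbit for each large $\lambda$ in the sequence.
The fixed points tend to $y_0$, so by Lemma~\ref{lem:exist} the orbits approach $X$ and their periods tend to infinity.
They have $x_k>0$ for all $k\in E$, which is true of no point of $X$.
\end{proof}

\begin{proof}[Proof of (c)]
Sufficiency is Theorem~\ref{th:general}.
Adding small bump functions to $f$ changes the external eigenvalues independently, without moving the equilibria.
By Theorem~\ref{th:general}(a) applied to the subcycles, the nodes of $\tilde X$ are the continued equilibria and subcycles, so $\tilde X$ again has depth at most two.
If $\delta_-\le1$, then by (a) and Lemma~\ref{lem:perron}(d) an arbitrarily small change gives $\delta_-<1$.
A further small change makes the cycle non-degenerate, and by (b) it is then not asymptotically stable.
The case $\delta_+\ge1$ is the same, with the expanding eigenvalues decreased.
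\end{proof}

\section{Specific examples}\label{sec:examples}

\subsection{Making an attractor into a node}

We switch a given system on and off with a controlling cycle and cut-off functions.
Von der Gracht and Lohse~\cite{vGL} use this device to obtain excitable connections between networks.
To obtain heteroclinic connections, we restore the coordinates one at a time.

Let $Y$ be an asymptotically stable compact invariant set of $\dot x_k=x_kF_k(x)$ in $\R^d_+$, with full support and $F$ smooth.
Let $q$ be a point of its basin with all coordinates positive, and let $\psi>0$ be a smooth function.
Put $\varepsilon=10^{-4}$ and
\[
\gamma=\frac{K\psi+\sum_{k=1}^d2^{d+1-k}F_k}{K+\varepsilon(2^{d+1}-2)} .
\]
Take $K$ so large that $\gamma>0$ and $|\gamma-\psi|\le1$ on $Y$ and on the forward trajectory of $q$.
Let $\alpha:\R_+\to[0,1]$ be smooth, equal to $0$ on $[0,2/3]$ and to $1$ near $1$.
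With $\mathcal N=1-a-b-c$ and the convention $x_0/q_0=1$, consider in $\R_+^{d+3}$
\begin{equation}\label{eq:build}
\begin{aligned}
\dot x_k&=x_k\bigl[\alpha(a)F_k(x)-\varepsilon\alpha(b)+\alpha(c)(2x_{k-1}/q_{k-1}-1-x_k/q_k)\bigr],\\
\dot a&=a[\mathcal N+\phi c-Kb],\qquad
\dot b=b[\mathcal N+Ka-c],\qquad
\dot c=c[\mathcal N+b-\phi a],
\end{aligned}
\end{equation}
where $\phi=1+\alpha(a)(\gamma(x)-1)+2\alpha(c)(x_d/q_d-1)$.
The sum $a+b+c$ obeys the logistic equation.

Identify $Y$ with $Y\times\{(1,0,0)\}$, and put
\[
B=(0;0,1,0),\qquad C_k=(q_1,\dots,q_k,0,\dots,0;0,0,1),\quad 0\le k\le d .
\]
The growth rates of the absent coordinates are as follows.
\begin{center}
\begin{tabular}{|c|c|l|}\hline
node & expanding & decaying\\\hline
$Y$ & $b:\ K$ & $c:\ -\gamma$\\
$B$ & $c:\ 1$ & $a:\ -K$;\quad all $x_l:\ -\varepsilon$\\
$C_k$, $k<d$ & $x_{k+1}:\ 1$ & $a$, $b$ and $x_l$ for $l>k+1:\ -1$\\
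$C_d$ & $a:\ 1$ & $b:\ -1$\\\hline
\end{tabular}
\end{center}
The other eigenvalues at $B$ and $C_k$ equal $-1$, and near $Y$ the $x$ equations are the original ones.
So (B1) and (B2) hold.

On leaving $Y$ we have $c=0$, $a+b=1$ and $\dot b=Kab$, so $b\to1$ and $x\to0$.
The connections $B\to C_0\to\dots\to C_d$ solve logistic equations.
On leaving $C_d$ we have $b=0$, $a+c=1$ and $\dot a=\phi ac$.
Here $x=q$ and $\phi=1$ until $a=2/3$.
Afterwards $x$ moves along the trajectory of $q$ and $\phi\ge\min(1,\gamma)$, so the connection tends to $Y$.
Thus $Y\to B\to C_0\to\dots\to C_d\to Y$ is a cycle.

Only $b$ is small on the section after $C_d$, so the product of the matrices starting there has rank at most one.
Use bars for the averages corresponding to a vector $v$ at the node $Y$, and start with $L_b=KT$.
The matrices assign the time $T$ to $Y$, and the following times to $B$ and the $C_k$:
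\begin{equation}\label{eq:times}
t_B=\bar\gamma T,\qquad
t_k=-\bar F_{k+1}T+\varepsilon t_B+\sum_{l<k}t_l\quad(k<d),\qquad
t_d=Kt_B+\sum_{l<d}t_l .
\end{equation}
The new value of $L_b$ is
\[
\sum_{k=0}^dt_k=Kt_B+\sum_{k=1}^d2^{d+1-k}(\varepsilon t_B-\bar F_kT)=KT\bar\psi ,
\]
by the choice of $\gamma$. Therefore
\begin{equation}\label{eq:psi}
\delta(\mathbf v)=\bar\psi .
\end{equation}

\subsection{Depth two}\label{sec:ex2}

Take $d=4$ and, with indices modulo $4$,
\[
F_k=1-(x_1+x_2+x_3+x_4)+x_{k-1}-\tfrac43(x_{k+1}+x_{k+2}).
\]
In the $(x_i,x_{i+1})$ plane, $F_{i+1}=1-x_{i+1}$ and $F_i=1-x_i-\frac73x_{i+1}$.
So the unit points $\xi_i$ on the axes form a cycle $Y$.
Its times satisfy $\tau_i=\frac43(\tau_{i-1}+\tau_{i-2})$, which gives $\tau_i=2^{i-1}$, $s_i=2^i$ and $\rho=16$.

Choose $\psi(\xi_i)=\nu$ for odd $i$ and $\psi(\xi_i)=7\nu$ for even $i$, where $\nu>0$.
Then \eqref{eq:build} has a cycle $Z$ of depth two in $\R^7_+$.
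At the point $\Gamma(\theta)/\theta$ of the polygon we have $\bar\psi=\Psi(\theta)/\theta$, where $\Psi(0)=0$ and $\Psi$ has slope $\psi(\xi_i)$ on $[2^{i-1},2^i]$.
Its values at the vertices are $3\nu$ for odd $i$ and $5\nu$ for even $i$. So
\[
\delta_-=3\nu,\qquad \delta_+=5\nu .
\]
The non-zero eigenvalues in (N2) are $\nu$ and $7\nu$.
Hence $Z$ is asymptotically stable for $\nu>1/3$ and repelling for $\nu<1/5$.
For every $\nu\in(1/5,1/3)$, periodic orbits accumulate on it.

The average Lyapunov function test~\cite{H,GH} requires $p>0$ with $p\cdot f<0$ at all equilibria of $Z$.
Put $T=1$ in \eqref{eq:times} and replace the averages by the values at $\xi_3$, where $-F=(\frac43,\frac43,0,-1)$.
All the times are positive, and $f(\xi_3)+t_Bf(B)+\sum_kt_kf(C_k)$ is $K(1-\nu)$ times the unit vector in the $b$ direction.
So the test fails for $1/3<\nu\le1$, although $Z$ is robustly asymptotically stable.

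\subsection{Depth three}

\begin{theorem}\label{th:three}
There are two smooth systems~\eqref{eq:ode} in $\R^{10}_+$, each with a cycle of depth three, having the same supports, the same pattern of connections and the same eigenvalues at corresponding equilibria.
One cycle is robustly asymptotically stable and the other is robustly repelling.
\end{theorem}

\begin{proof}
Take the cycle $Z$ of Section~\ref{sec:ex2} with $\nu=4$, so that $\delta_-=12$ and $\delta_+=20$.
We show that trajectories can approach $Z$ in two persistent ways, with different time averages.

\medskip\noindent\emph{Two regimes.}
Let $y_0$ be the point of $Z$ on the section after $C_4$, and let $\kappa=\kappa(y_0)$.
Consider trajectories in a small neighbourhood of $Z$, either in $\R^7_+$ or in a system obtained by applying \eqref{eq:build} to $Z$.
We allow perturbations, and $o(1)$ refers to the neighbourhood shrinking and $\tilde f\to f$.
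Lemmas~\ref{lem:order} and~\ref{lem:spiral} hold in the larger space, since the $\xi_i$ are still hyperbolic.
The constant $\kappa$ is the same, as it depends only on the trajectory of $y_0$.

Let $J$ be either $[1,2]$ or $[4,8]$.
Suppose that a passage through $Y$ has duration $T=\kappa\tilde\rho^{\,l}\theta$, with $l\in\mathbb Z$ and $\theta\in J$.
By \eqref{eq:spiral} its average is $\Gamma(\theta)/\theta+o(1)$.
The subsequent passages have the durations \eqref{eq:times} up to $o(T)$, and these also bound unfinished passages.
The next passage through $Y$ therefore has duration
\[
T'=\kappa\tilde\rho^{\,l+1}\theta',\qquad \theta'=\Psi(\theta)/16+o(1).
\]
Writing $J=[s,2s]$, we have $\Psi(J)/16=[5s/4,3s/2]$, which is interior to $J$.
So $\theta$ remains in $J$, away from its ends, for as long as the trajectory remains near $Z$.

Since $12\le\bar\psi\le20$ and $|\gamma-\psi|\le1$, we have $10T\le t_B\le22T$ and $T'\le21T$.
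On $[1,2]$ we have $\Gamma_1=0$, while on $[4,8]$ we have $-\Gamma_1(\theta)=\frac43(\theta-2)\ge\frac23\theta$.
Let $t_B'\le462T$ be the duration of the following passage through $B$.
By \eqref{eq:times}, the time $t_0$ at $C_0$ satisfies
\begin{equation}\label{eq:regimes}
t_0\le2\varepsilon t_B=\frac{t_B}{5000}\quad\text{if }J=[1,2],\qquad
t_0\ge\frac T2\ge\frac{t_B'}{1000}\quad\text{if }J=[4,8].
\end{equation}

\medskip\noindent\emph{The two systems.}
Give $y_0$ a small positive coordinate $b$.
By Lemma~\ref{lem:exist} the first duration takes all large values.
So for each $J$ there is a point $q^J\in\R^7_+$, with all coordinates positive, whose trajectory tends to $Z$ in regime $J$.

Choose a smooth $\psi^*>0$ on $\R^7_+$ that equals $1+1/4000$ at $B$, $1/2$ at $C_0$, and $1$ on the other nodes of $Z$.
Apply \eqref{eq:build} to $Z$, $\psi^*$ and $q^J$, using the same constant in place of $K$ for both $J$.
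This gives cycles $X^J$ of depth three in $\R_+^{10}$.
Their eigenvalues agree, because the eigenvalues in \eqref{eq:build} do not depend on $q$.

Consider passages through the node $Z$ of $X^J$, with $\tilde f\to f$ and in neighbourhoods shrinking to $X^J$.
They follow the trajectory of $q^J$ for an arbitrarily long time.
By Lemma~\ref{lem:order} they stay in any given neighbourhood of $Z$, apart from bounded times at their ends.
So they enter regime $J$ and remain in it.

Let $\Theta$ be the duration of such a passage, and let $\Theta_B$ and $\Theta_C$ be the total times in the pieces belonging to $B$ and $C_0$.
Up to bounded terms, summing \eqref{eq:regimes} gives $\Theta_C\le\Theta_B/5000$ in the first regime and $\Theta_C\ge\Theta_B/1000$ in the second.
The time from one passage through $B$ to the next is at most a fixed multiple of the earlier $t_B$, so $\Theta_B/\Theta$ is bounded away from zero.
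The average of $\psi^*$ is
\[
1+\frac1{2\Theta}\Bigl(\frac{\Theta_B}{2000}-\Theta_C\Bigr)+o(1).
\]
By \eqref{eq:psi}, $\delta_->1$ for $J=[1,2]$ and $\delta_+<1$ for $J=[4,8]$.
Theorem~\ref{th:general} completes the proof.
\end{proof}

Near corresponding equilibria the two systems differ only by a scaling of the coordinates.
Any small change of the eigenvalues can therefore be made in both, and both conclusions survive it.
So excluding exceptional eigenvalues does not restore a criterion.

\section{Discussion}\label{sec:discussion}

Within the class (B1)--(B3), the eigenvalues decide robust stability at depths one and two, and do not decide it at depth three.
At depth one there is a single threshold $\delta=1$, as in~\cite{CR}.
At depth two every trajectory spiralling onto a subcycle has averages on the same polygon, and the threshold opens into the interval $\delta_-\le1\le\delta_+$.
At depth three the averages can depend on which trajectory makes the connection.

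Two questions at depth two are not settled here.
We have not decided the stability of an individual degenerate cycle with $\delta_-\le1\le\delta_+$, although Theorem~\ref{th:two}(c) shows that it cannot be robustly asymptotically stable.
When (N3) fails, the constants $\kappa_j$ may be expected to matter.
We have also not decided when a cycle in case (iii) is Lyapunov stable.

Finally, our assumptions describe cycles and exclude networks.
In particular, we do not allow $f_{e_j}$ to change sign along a subcycle, or a connection to end at one equilibrium of a subcycle, and we make no claim about the particular networks in \cite{AF,Ch}.

\begin{thebibliography}{99}\small
\bibitem{AF} P. Ashwin and M. Field, Heteroclinic networks in coupled cell systems, \emph{Arch. Ration. Mech. Anal.} 148 (1999), 107--143.
\bibitem{AR} P. Ashwin and A. M. Rucklidge, Cycling chaos: its creation, persistence and loss of stability in a model of nonlinear magnetoconvection, \emph{Physica D} 122 (1998), 134--154.
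\bibitem{BN} V. D. Blondel and Yu. Nesterov, Polynomial-time computation of the joint spectral radius for some sets of nonnegative matrices, \emph{SIAM J. Matrix Anal. Appl.} 31 (2009), 865--876.
\bibitem{CR} S. B. S. D. Castro and A. M. Rucklidge, Robust heteroclinic cycles in pluridimensions, arXiv:2412.12805.
\bibitem{Ch} T. Chawanya, Coexistence of infinitely many attractors in a simple flow, \emph{Physica D} 109 (1997), 201--241.
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{FS} M. Field and J. W. Swift, Stationary bifurcation to limit cycles and heteroclinic cycles, \emph{Nonlinearity} 4 (1991), 1001--1043.
\bibitem{GH} B. M. Garay and J. Hofbauer, Robust permanence for ecological differential equations, minimax, and discretizations, \emph{SIAM J. Math. Anal.} 34 (2003), 1007--1039.
\bibitem{GC} L. Garrido-da-Silva and S. B. S. D. Castro, Stability of quasi-simple heteroclinic cycles, \emph{Dyn. Syst.} 34 (2019), 14--39.
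\bibitem{G} A. Gaunersdorfer, Time averages for heteroclinic attractors, \emph{SIAM J. Appl. Math.} 52 (1992), 1476--1489.
\bibitem{vGL} S. von der Gracht and A. Lohse, Design of hierarchical excitable networks, arXiv:2603.06157.
\bibitem{H} J. Hofbauer, Heteroclinic cycles in ecological differential equations, \emph{Tatra Mt. Math. Publ.} 4 (1994), 105--116.
\bibitem{KM} M. Krupa and I. Melbourne, Asymptotic stability of heteroclinic cycles in systems with symmetry, \emph{Ergodic Theory Dynam. Systems} 15 (1995), 121--147.
\bibitem{P12} O. Podvigina, Stability and bifurcations of heteroclinic cycles of type Z, \emph{Nonlinearity} 25 (2012), 1887--1917.
\bibitem{PY} O. Podvigina, Asymptotic stability of heteroclinic cycles of type Y, preprint (title quoted from memory).
\end{thebibliography}

\end{document}
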